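# $\Gamma(H^+\to t\bar b)$ in the MSSM at $O(\alpha\alpha_s)$: the mixed QCD–electroweak correction for a heavy charged Higgs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the $O(\alpha\alpha_s)$ correction to the inclusive width $\Gamma(H^+\to t\bar b)$ in closed form, for a charged Higgs boson well above the weak scale and well below the superpartners. Conformal symmetry determines the diagrams with a heavy Higgs line, and the renormalization group determines the rest.

## 1 Introduction

The decay into top and bottom quarks is sensitive to the supersymmetric origin of a charged Higgs boson. Coarasa, Guasch and Solà [1] computed its one-loop SUSY-QCD and Yukawa corrections. They proposed to expose them by comparison with $H^+\to\tau^+\nu_\tau$, a test which requires the ordinary corrections to be known.

The $\tan\beta$-enhanced SUSY term $\Delta_b$ has since been resummed [2] and computed at two loops [3,4]. The QCD corrections are known at $O(\alpha_s^2)$ with the top mass [5] and at $O(\alpha_s^4)$ without it [6]. Domingo and Paßehr [7] added the one-loop electroweak corrections, including the real emission that cancels the Sudakov double logarithms. They noted that the mixed QCD–electroweak order was not under control.

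Here we compute that order for the inclusive width. It is known for the neutral Standard Model Higgs boson [8,9]. The new difficulty is that gauge bosons also couple to the decaying particle, which gives three-loop on-shell diagrams with a massive line. The closest earlier calculation is the two-loop complex pole of a charged scalar in an abelian model without QCD [10].

We assume that the charged Higgs mass $M$ satisfies

$$v\ll M\ll M_{\rm SUSY}.\tag{1}$$

We work at leading power in both ratios and at leading order in $\Gamma/M$. The couplings of the heavy doublet are therefore kept to second order. Their squares are at most about $y_t^2/10$ in the interval

$$3\lesssim\tan\beta\lesssim20 .\tag{2}$$

## 2 Two-loop corrected $\Gamma(H^+\to t\bar b)$ in the MSSM

Below $M_{\rm SUSY}$ there is a light doublet $\Phi$ and a heavy doublet $H$, chosen so that they do not mix at zero momentum. Their Yukawa Lagrangian is

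$${\cal L}=-y_t\bar Q\tilde\Phi t_R-Y_t\bar Q\tilde Ht_R-Y_b\bar QHb_R-Y_\tau\bar LH\tau_R+{\rm h.c.}\tag{3}$$

At tree level $|Y_t|=y_t\cot\beta$ and $|Y_{b,\tau}|=y_{b,\tau}\tan\beta$. Superpartners act through the values of these couplings, chiefly by $Y_b\to Y_b/(1+\Delta_b)$ [2]. We neglect $y_b$ and $y_\tau$. The quartic couplings are $O(g^2)$. At our order they only produce tadpoles, which are absorbed in $M$ and in the choice of doublets.

We sum over emitted gluons, photons, $W$, $Z$ and $h$, including the states $b\bar bW^+$ and $t\bar tW^+$. The width is then a short-distance coefficient of the heavy-particle expansion [10,11], and at leading power it can be evaluated at $v=0$. We write

$$\Gamma(H^+\to t\bar bX)=\frac{3M}{16\pi}\left(|Y_b|^2K_b+|Y_t|^2K_t\right).\tag{4}$$

Here $M$ is the pole mass, and all couplings are $\overline{\rm MS}$ couplings at $\mu=M$.

Let $x_s=\alpha_s/\pi$, $x_t=y_t^2/4\pi^2$ and $x_i=g_i^2/4\pi^2$, with $i=1$ for hypercharge and $i=2$ for $SU(2)$. The Casimirs of $H$ are $C_1^H=1/4$ and $C_2^H=3/4$. The averages of the Casimirs of the two quark fields in the vertex are $C_1^b=5/72$, $C_1^t=17/72$ and $C_2^{b,t}=3/8$. Our result, for $q=b,t$, is

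$$
\begin{aligned}
K_q={}&K_{\rm QCD}+\sum_ix_i\left[\frac{17}4C_i^q+\Big(\frac54-2\zeta_2\Big)C_i^H\right]+k_qx_t\\
&+x_s\sum_ix_i\left[\Big(\frac{691}{24}-6\zeta_2-6\zeta_3\Big)C_i^q+\Big(\frac{59}{12}-\frac{43}3\zeta_2+9\zeta_3\Big)C_i^H\right]+k_q'x_sx_t ,
\end{aligned}\tag{5}
$$

where $K_{\rm QCD}$ is the massless QCD series [6] and

$$k_b=-\frac7{16},\quad k_t=-\frac{69}{16},\quad k_b'=-\frac{133}{24}+\frac34\zeta_2,\quad k_t'=-50+\frac{45}4\zeta_2+6\zeta_3 .\tag{6}$$

The central new term is the coefficient of $x_sx_iC_i^H$. The coefficient of $x_sx_iC_i^q$ is that of ref. [8]. The Yukawa terms involve no heavy line and are derived along the way to complete the order.

For the derivation we use

$$a=\frac{x_s}3,\quad a_t=\frac{x_t}4,\quad \kappa=\frac14\sum_ix_iC_i^H,\quad\kappa_q=\frac14\sum_ix_iC_i^q,\quad\eta=\frac{3|Y_q|^2}{16\pi^2}.$$

A gauge boson exchanged between the two quark lines carries the factor $C^q-C^H/2$. One attached to $H$ carries $C^H$. All electroweak gauge terms are thus linear in $\kappa$ and $\kappa_q$. Irreducible diagrams with two quark loops vanish by colour at this order, so $\gamma_5$ may be taken anticommuting.

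We use Euclidean momenta, $s=q^2$, $L=\ln(s/\mu^2)$, and the electroweak Landau gauge. With $m$ the running mass, the inverse propagator is

$$s+m^2+\Sigma_1(s,m^2)+\Pi(s)+\Sigma_2(s,m^2).$$

Here $\Sigma_1$ is the one-loop gauge term, $\Pi$ is the quark loop without electroweak gauge bosons, and $\Sigma_2$ is the quark loop with one. The standard one-loop expressions are

$$\Sigma_1(s,0)=\kappa s(3L-4),\qquad\Sigma_1(-m^2,m^2)=\kappa m^2\Big(7-3\ln\frac{m^2}{\mu^2}\Big).\tag{7}$$

Expanding the zero $s=-M^2+iM\Gamma$ to first order in $\eta$ and in the electroweak couplings gives

$$M\Gamma=-{\rm Im}\left[\Pi(s)+\Sigma_2(s,0)+\Xi\right],\qquad\Xi=\Sigma_2(s,M^2)-\Sigma_2(s,0)-\Pi\,\partial_s\Sigma_1 ,\tag{8}$$

at $s\to-M^2-i0$. The first two terms are massless. The remainder $\Xi$ is finite and can be computed in four dimensions.

### 2.1 Massless diagrams

We write $\Pi+\Sigma_2(s,0)=\eta sF(L)$. As in ref. [6], we obtain the three-loop absorptive part from the renormalization group.

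We need the Landau-gauge field anomalous dimension $\gamma=-3\kappa+\eta\hat\gamma$. In the required terms it equals $d\ln m^2/d\ln\mu^2$. Indeed, every gauge diagram with an internal $H$ line has the gauge boson attached to an external leg, and such a vertex vanishes at zero momentum in this gauge.

The published Standard Model coefficients, with loop factors omitted, are:

- in $d\ln m^2/d\ln\mu^2$ [12]: $(108\zeta_3-\frac{489}4)g_s^2g_2^2y_t^2$, $(68\zeta_3-\frac{2419}{36})g_s^2g_1^2y_t^2$, $(20\zeta_3-\frac{991}{36})g_s^2g_1^2y_b^2$;
- in $d\ln y_q^2/d\ln\mu^2$ [13]: $9g_s^2g_2^2$, with $\frac{19}9g_s^2g_1^2$ for $q=t$ and $\frac{31}9g_s^2g_1^2$ for $q=b$.

In each case three numbers consistently fix the two Casimir coefficients.

The exchange of $\Phi$ gives only self-energy-type insertions, with weight 1 on $Q$ and 2 on $t_R$. The total weights are thus $n_b=1$ and $n_t=3$. The Standard Model terms $(\frac{15}8-18\zeta_3)N_cC_Fg_s^2y_t^4$ in $\gamma$ and $12C_Fg_s^2y_t^2$ in $d\ln y_t^2/d\ln\mu^2$ [12] correspond to weight 3. Terms from an additional closed top loop cancel in the equation for $F$ and are left out.

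Including the lower orders [12,13], and with $b=d\ln\eta/d\ln\mu^2$, we have

$$
\begin{aligned}
b&=-6(a+\kappa_q)+\tfrac12n_qa_t+a\,(-6\kappa_q+12\kappa+4n_qa_t),\\
\hat\gamma&=1+5(a+\kappa_q)-\tfrac34n_qa_t+a\left[(72\zeta_3-\tfrac{119}2)\kappa_q-11\kappa+(\tfrac58-6\zeta_3)n_qa_t\right].
\end{aligned}\tag{9}
$$

The renormalization group equation of the inverse propagator becomes

$$\partial_LF=(b+3\kappa)F-6aa_t\frac{\partial F}{\partial a_t}-\hat\gamma\,[1+\kappa(3L-4)].\tag{10}$$

Through two loops, $F=2-L+(a+\kappa_q)f_a+\kappa f_\kappa+n_qa_tf_t$, with

$$
\begin{aligned}
f_a&=c-17L+3L^2,\qquad c=\tfrac{131}4-12\zeta_3,\\
f_\kappa&=6\zeta_3-10+10L-3L^2,\\
f_t&=-\tfrac{57}{16}+\tfrac74L-\tfrac14L^2 .
\end{aligned}\tag{11}
$$

The function $f_a$ is the known scalar correlator [14]. The other two are computed in the Appendix. Equation (10) then gives the three-loop terms of $\partial_LF$:

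$$
\begin{aligned}
a\kappa_q:&\quad-12f_a-6(2-L)+\tfrac{119}2-72\zeta_3=72\zeta_3-\tfrac{691}2+210L-36L^2,\\
a\kappa:&\quad3f_a-6f_\kappa+12(2-L)+11-5(3L-4)=3c+115-36\zeta_3-138L+27L^2,\\
a\,n_qa_t:&\quad\tfrac12f_a-12f_t+4(2-L)-\tfrac58+6\zeta_3=\tfrac{133}2-\tfrac{67}2L+\tfrac92L^2 .
\end{aligned}
$$

On shell $L=-i\pi$, so a term $A+BL+CL^2$ in $\partial_LF$ contributes $2\zeta_2C-A$ to $K_q$. Hence

$$
\begin{aligned}
K_q^{\rm massless}={}&1+17(a+\kappa_q)-10\kappa-\tfrac74n_qa_t+a\kappa_q\big(\tfrac{691}2-72\zeta_2-72\zeta_3\big)\\
&-a\kappa\,(3c+115-54\zeta_2-36\zeta_3)-a\,n_qa_t\big(\tfrac{133}2-9\zeta_2\big).
\end{aligned}\tag{12}
$$

For $q=t$ there is also the reducible chain $H\to\Phi\to H$, which replaces $F$ by $F-3a_tF^2$. On shell, ${\rm Im}\,F=\pi(1+17a)$ and ${\rm Re}\,F=2+a(c-18\zeta_2)$. The chain therefore adds

$$K_t^{\rm mix}=-12a_t-6aa_t(34+c-18\zeta_2).\tag{13}$$

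Equations (12) and (13) give eq. (6).

### 2.2 Heavy Higgs diagrams

Two classes of diagrams depend on $M$. In $(V_1)$ the gauge boson joins an external $H$ leg to the quark loop. In $(V_2)$ it joins the two external legs, and $\Pi$ is inserted in the internal $H$ line.

Let $p$ be the momentum of that line, $k=p-q$, $u=p^2$ and $\int_p=\int d^4p/\pi^2$. Both classes are obtained by expanding

$$-\kappa\int_p\frac{(p+q+\Lambda)_\mu P_{\mu\nu}(p+q+\Lambda)_\nu}{k^2\,[u+M^2+\Pi(u)]},\qquad P_{\mu\nu}=\delta_{\mu\nu}-\frac{k_\mu k_\nu}{k^2},\tag{14}$$

to first order in $\eta$. Here $\Lambda_\mu(p,q)$ is the gauge vertex induced by the quark loop. We need it at $O(\alpha_s)$, that is, at two loops.

Massless QCD correlators of colour-singlet operators obey the conformal Ward identities up to terms proportional to the $\beta$ function [15]. Here those terms start at $\alpha_s^2$. The three-point function of two scalar primaries and a conserved current has a single conformal structure, normalized by the charge [16]. It is the scalar two-point function at $x_{12}$ multiplied by

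$$j_\mu(x)=4\pi^2x_{12}^2\left[D(x-x_2)\partial_\mu D(x-x_1)-D(x-x_1)\partial_\mu D(x-x_2)\right],\qquad D(x)=\frac1{4\pi^2x^2}.$$

This factor does not depend on the dimension of the scalar. Thus $\Lambda_\mu$ is a fixed linear functional of $\Pi$.

It suffices to treat $\Pi(s)=s^{1+\delta}$ with small $\delta$ and to generate the logarithms by differentiation. The Fourier transform is

$$\Lambda_\mu=(1+\delta)(2+\delta)\int_l\frac{(l^2)^\delta\,(p+q-2l)_\mu}{(p-l)^2(q-l)^2},\tag{15}$$

with the angular integration done first. It satisfies $k\cdot\Lambda=\Pi(u)-\Pi(s)$.

No contact term is left undetermined. A term supported where two of the points coincide would require a colour-singlet operator of dimension two, and there is none. A fully local term is linear in $p$ and $q$, and the Ward identity fixes it.

Set $M=\mu=1$ and $\rho=\min(u,s)/\max(u,s)$, and let brackets denote angular averages. Then

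$$\langle(p+q)\cdot P\cdot(p+q)/k^2\rangle=3\rho,\qquad J(u,s)\equiv\langle(p+q)\cdot P\cdot\Lambda/k^2\rangle .$$

By eq. (7), $(\partial_{m^2}-\partial_s)\Sigma_1\to4\kappa$ on shell. Consequently

$$\Xi=\kappa\,[-2I_1+I_2+4\Pi(s)],\tag{16}$$

$$I_1=\int_0^\infty\!u\,du\,J\Big[\frac1{u+1}-\frac1u\Big],\qquad I_2=3\int_0^\infty\!u\,du\,\rho\Big[\frac{\Pi(u)-\Pi(s)}{(u+1)^2}-\frac{\Pi(u)}{u^2}\Big].$$

Both integrals converge in the ultraviolet. Below we use $h(x)=\psi(1+x)+\gamma_E$.

**Diagram $(V_1)$.** Put $t=l^2$. The Gegenbauer expansion [17] gives

$$\Big\langle\frac1{k^2}\Big\rangle=\frac1{\max(u,s)},\quad\Big\langle\frac1{k^4}\Big\rangle=\frac1{\max(u,s)|u-s|},\quad\Big\langle\frac1{k^2(p-l)^2(q-l)^2}\Big\rangle=-\frac{\ln(1-\varrho)}{ust},$$

where $\varrho=\min(u,s,t)/\max(u,s,t)$. We also have

$$(p+q)\cdot(p+q-2l)=u+s-2t-k^2+(p-l)^2+(q-l)^2 .$$

The function $J$ is symmetric, and for $u>s$

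$$J=\int_0^\infty dt\,(t\Pi)''\,\omega(t)-\frac{\Pi(u)-\Pi(s)}u,$$

$$\omega(t)=-\frac{u+s-2t}{us}\ln(1-\varrho)+\begin{cases}t/u^2,&t<u,\\2/u-1/t,&t>u.\end{cases}$$

Integrate twice by parts. The slope of $\omega$ jumps by $-1/(us)$ at $t=s$ and by $1/u^2$ at $t=u$. These jumps cancel the last term of $J$. Since $\omega''=0$ between them,

$$J=-\int_0^sdt\,\frac{t\Pi(t)}{us}\Big[\frac2{u-t}+\frac{u-s}{(u-t)^2}\Big]+\int_u^\infty dt\,t\Pi(t)\sum_{j\ge2}\frac{s^{j-1}[j+1-(j-1)\rho]}{t^{j+2}} .$$

Integrating term by term, we find

$$J=u^\delta\Big[\sum_{n\ge1}A_n\rho^n+\sum_{n\ge2}A_{-n}\rho^{n+\delta}\Big],\qquad A_n=\frac{2+\delta}{n-\delta}-\frac\delta{n-1-\delta}.\tag{17}$$

As $\delta\to0$ this reduces to $3\rho$, as it must.

Next we insert

$$\frac1{u+1}-\frac1u=-\int\frac{dz}{2\pi i}\frac\pi{\sin\pi z}\,u^{-1-z},\qquad\max(0,\delta)<{\rm Re}\,z<1 .\tag{18}$$

The $u$ integral is $\int du\,u^{-z}J=s^{1+\delta-z}W(z)$. Partial fractions in eq. (17) give $W(z)=W_1(z)+W_1(2+\delta-z)$, where

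$$W_1(z)=(2+\delta)\frac{\varphi(z)-\varphi(1+\delta)}{1+\delta-z}-\delta\,\frac{\varphi(z)-\varphi(2+\delta)}{2+\delta-z},\qquad\varphi(z)=h(z)+h(1-z).$$

For $|s|<1$ we close the contour to the left. With $\chi(x)=h(x-1)+h(x+1)$, the residues follow from

$$\varphi(-n+\epsilon)=-1/\epsilon+\chi(n)+O(\epsilon)\quad(n\ge1),\qquad\varphi(1+x)=\chi(x)+\pi\cot\pi x .$$

There are three kinds of poles:

- $z=0$ gives $-s^{1+\delta}r_0$, with $r_0=W(0)=-\frac3\delta-\frac32+\frac34\delta+O(\delta^2)$.
- $z=\delta+1-n$, $n\ge1$, gives $\pi A_n(-s)^n/\sin\pi\delta$.
- $z=-n$, $n\ge1$, gives $-s^{1+\delta}(-s)^n[r_n+A_{-n-1}(\pi\cot\pi\delta-\ln s)]$.

In the last case

$$
\begin{aligned}
r_n={}&(2+\delta)\left\{\frac{\chi(n)-\chi(\delta)}{n+1+\delta}-\frac{\chi(n+1+\delta)-\chi(\delta)}{n+1}-\frac1{(n+1+\delta)^2}\right\}\\
&+\delta\left\{\frac{\chi(n+1+\delta)-\chi(1+\delta)}n-\frac{\chi(n)-\chi(1+\delta)}{n+2+\delta}+\frac1{(n+2+\delta)^2}\right\}.
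\end{aligned}\tag{19}
$$

We continue to $s=|s|e^{-i\pi}$ and let $|s|\to1$. The limiting series converge, so Abel's theorem gives

$$I_1=e^{-i\pi\delta}\sum_{n\ge0}r_n+\frac\pi{\sin\pi\delta}\sum_{n\ge1}(A_n+A_{-n-1}).\tag{20}$$

The second sum is $3+(4\zeta_2-\frac52)\delta+\frac94\delta^2+O(\delta^3)$. The first is evaluated in the Appendix, and yields

$$\sum_{n\ge1}r_n=1-4\zeta_2+\big(\tfrac12+3\zeta_2-6\zeta_3\big)\delta+O(\delta^2).\tag{21}$$

**Diagram $(V_2)$.** For the terms with $\Pi(u)$ we use the $u$ derivative of eq. (18). This replaces $W$ by

$$3(1+z)\Big[\frac1{z-\delta}+\frac1{2+\delta-z}\Big].$$

The term with $\Pi(s)$ equals $-6\Pi(s)[1-\ln(1+s)/s]$. Together they give

$$I_2=6s^{1+\delta}\Big\{\frac1{\delta(2+\delta)}+\sum_{n\ge1}(-s)^n\Big[\frac{1-n}{(n+\delta)(n+2+\delta)}+\frac1{n+1}\Big]\Big\}-\frac{3\pi(1+\delta)s}{\sin\pi\delta}.$$

The $1/n$ tails cancel, which is the cancellation of the soft singularity. On shell,

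$$I_2=-e^{-i\pi\delta}\Big[\frac3\delta+6h(1+\delta)\Big]+\frac{3\pi(1+\delta)}{\sin\pi\delta}.\tag{22}$$

### 2.3 Sum of the diagrams

Inserting eqs. (20)–(22) in eq. (16), we obtain

$$
\begin{aligned}
\frac\Xi\kappa={}&-e^{-i\pi\delta}\Big[-\frac3\delta+9-8\zeta_2+\big(12\zeta_2-12\zeta_3-\tfrac72\big)\delta+O(\delta^2)\Big]\\
&+\frac\pi{\sin\pi\delta}\Big[-3+(8-8\zeta_2)\delta-\tfrac92\delta^2+O(\delta^3)\Big].
\end{aligned}\tag{23}
$$

The second line is real to all orders in $\delta$. Hence

$${\rm Im}\,\Xi=\pi\kappa\left[-3+(9-8\zeta_2)\delta+\big(15\zeta_2-12\zeta_3-\tfrac72\big)\delta^2+O(\delta^3)\right].$$

By eq. (11), the physical $\Pi$ is obtained by applying

$$\eta\left[2+ac-(1+17a)\partial_\delta+3a\,\partial_\delta^2\right]$$

at $\delta=0$. The contribution of $\Xi$ to the width is then

$$K_q^{\rm heavy}=\kappa(15-8\zeta_2)+a\kappa\,(3c+174-226\zeta_2+72\zeta_3).\tag{24}$$

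The subtraction constant $c$ cancels between eqs. (12) and (24), leaving

$$\kappa(5-8\zeta_2)+a\kappa\,(59-172\zeta_2+108\zeta_3).$$

This completes the derivation of eq. (5). It can be checked against three published results.

- For $C^H=0$ we recover the QED–QCD coefficient $\frac{691}{24}-\pi^2-6\zeta_3$ of ref. [8].
- For $C^H=2C^q=4/3$ the one-loop gauge term is $\frac92-\frac{4\pi^2}9$, the known correction to scalar leptoquark decay [18].
- The model of ref. [10] has $\kappa_q=\kappa/2$ and $\eta=2a_y$, with $a_y=y^2/16\pi^2$. Take $\mu=m=1$. The $\eta\kappa$ term of the complex pole $M^2-iM\Gamma$ is

$$-7(1+i\pi)-\big(\tfrac12f_a+f_\kappa\big)_{L=-i\pi}+(2-\partial_\delta)\frac\Xi\kappa\Big|_{\delta=0},$$

where the first term comes from the shift (7) of the mass in $\Pi$. Multiplying by 2 gives $-\frac{115}4+5\pi^2-24\zeta_3-41i\pi+\frac83i\pi^3$, in agreement with ref. [10].

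The real part of the last check involves the constant in $f_\kappa$ and the $O(\delta)$ term in the first line of eq. (23). They enter it in the same combination as they enter the new coefficient.

## 3 Numerical Analysis

For illustration we take $\alpha_s=0.089$, $\alpha_2=0.0325$, $\alpha_1=0.0104$ and $y_t^2/4\pi=0.058$, appropriate to $M=1$ TeV. For six flavours [6],

$$K_{\rm QCD}=1+\tfrac{17}3x_s+27.79x_s^2+18.8x_s^3+\dots$$

Substitution in eq. (5) gives the following, with the last two columns in per cent of the Born term.

| Term | Coefficient in $K_b$ | Coefficient in $K_t$ | $K_b$ (%) | $K_t$ (%) |
|---|---|---|---|---|
| $x_s$ | 5.667 | 5.667 | 16.05 | 16.05 |
| $x_s^2$ | 27.79 | 27.79 | 2.23 | 2.23 |
| $x_s^3$ | 18.8 | 18.8 | 0.04 | 0.04 |
| $x_2$ | 0.064 | 0.064 | 0.07 | 0.07 |
| $x_1$ | −0.215 | 0.494 | −0.07 | 0.16 |
| $x_t$ | −0.438 | −4.313 | −0.81 | −7.96 |
| $x_sx_2$ | −1.491 | −1.491 | −0.044 | −0.044 |
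| $x_sx_1$ | −1.147 | 0.804 | −0.011 | 0.008 |
| $x_sx_t$ | −4.308 | −24.28 | −0.225 | −1.270 |

The mixed terms add up to $-0.28\%$ in $K_b$ and $-1.31\%$ in $K_t$. Multiplying the one-loop QCD and electroweak factors would give $-0.13\%$ and $-1.24\%$. That estimate misses half of the effect in $K_b$.

The $SU(2)$ coefficient is $\frac{927}{64}-13\zeta_2+\frac92\zeta_3$. Its contribution is as large as the $\alpha_s^3$ term and has the opposite sign. Because the one-loop $SU(2)$ coefficient nearly vanishes, the product estimate gives $+0.36$ for it, instead of $-1.49$.

Following ref. [1], we finally compare with the $\tau$ channel:

$$\frac{\Gamma(H^+\to t\bar bX)}{\Gamma(H^+\to\tau^+\nu_\tau X)}=\frac{3\,(|Y_b|^2K_b+|Y_t|^2K_t)}{|Y_\tau|^2K_\tau}.\tag{25}$$

The factor $K_\tau$ consists of 1 and the one-loop gauge terms of eq. (5), with $C_1^\tau=5/8$ and $C_2^\tau=3/8$. It has no mixed term at our order. When $Y_b$ dominates, the ratio is proportional to $K_b/|1+\Delta_b|^2$. The mixed correction then lowers the value of $|1+\Delta_b|$ inferred from a measurement by $0.12\%$.

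## 4 Conclusions

We have obtained the mixed QCD–electroweak correction to the inclusive $H^+\to t\bar b$ width in closed form. It includes both electroweak gauge groups and the top Yukawa coupling. It is much smaller than the supersymmetric effects found in ref. [1], so this previously uncontrolled order cannot imitate them in the region considered. The result is complete at $O(\alpha\alpha_s)$ for

- rates summed over $W$, $Z$ and $h$ emission,
- leading power in $v/M$ and $M/M_{\rm SUSY}$, and
- leading order in $\Gamma/M$.

The SUSY matching of the couplings [2–4] and the top-mass power corrections [5] must be taken from earlier work. We have not computed the purely electroweak two-loop terms. Nor have we computed the relative correction of order $\alpha_s|Y_b|^2$, which becomes relevant above the interval (2).

## Appendix

**Two-loop constants.** In $d=4-2\epsilon$ and at $q^2=1$, let

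$$G(\lambda_1,\lambda_2)=\int_p\frac1{(k^2)^{\lambda_1}(p^2)^{\lambda_2}} .$$

We normalize each loop so that $G_0\equiv G(1,1)=1/[\epsilon(1-2\epsilon)]$, which leaves renormalized $\overline{\rm MS}$ results unchanged. Then

$$G_1\equiv G(1,1+\epsilon)=\frac1{2\epsilon(1-3\epsilon)}+O(\epsilon^2),\qquad G(1,\epsilon)=-\frac{\epsilon\,G_1}{2-3\epsilon}.$$

With the subscript $T$ denoting projection by $P_{\mu\nu}$, we also need

$$T(\lambda)=\int_p\frac{4q_T^2}{k^2(p^2)^\lambda}=\frac{(d-1)(d-2\lambda)}{d-1-\lambda}\,G(1,\lambda),$$

$$U(\lambda)=\int_p\frac{(p^2-k^2)^2-1}{k^4(p^2)^\lambda}=\frac{(d-2\lambda)(d-1-2\lambda)}{d-1-\lambda}\,G(1,\lambda).$$

Each loop carries a factor $y=e^{-\epsilon L}$. The bare coefficient of $\eta\kappa s\,y^2$ has three parts.

- **Gauge boson inside the quark loop.** The quark self-energy vanishes in Landau gauge, so this part is $-B_a/2$, where $B_a$ is the bare gluonic two-loop term. From $B_ay^2-6G_0y/\epsilon=f_a+{\rm poles}$,

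$$B_a=\frac3{\epsilon^2}+\frac{29}{2\epsilon}+\frac{227}4-12\zeta_3 .$$

- **Massless diagram $(V_2)$.** This is $G_0T(1+\epsilon)$.

- **Massless diagram $(V_1)$.** Put $A=(p-l)^2$ and $B=(q-l)^2$. The Dirac trace of the one-loop vertex gives

$$\frac{\Lambda_T}\eta=q_TG_0\big[1+(p^2)^{-\epsilon}\big]-\int_l\frac{2p\cdot q\,(q-l)_T+k^2q_T}{l^2AB}.$$

The last diagram is therefore

$$-\frac4\eta\int_p\frac{q_T\cdot\Lambda_T}{k^2p^2}=-G_0[T(1)+T(1+\epsilon)]+\int_p\int_l\frac N{k^2p^2l^2AB},$$

$$N=4p^2+2(p^2+1-k^2)(B-l^2)-\frac{(p^2-k^2)^2-1}{k^2}(A-B).$$

Each term of $N$ cancels a propagator. The three terms integrate to $4G_0G_1$, $4G_0G(1,\epsilon)$ and $G_0[U(1+\epsilon)-U(1)]$. The sum of $(V_1)$ and $(V_2)$ is

$$-4(1-\epsilon)G_0^2+\frac{2(1-2\epsilon)(5-4\epsilon)}{2-3\epsilon}G_0G_1=-\frac3{2\epsilon^2}-\frac{11}{4\epsilon}-\frac{13}8+O(\epsilon).$$

The bare one-loop terms are $\eta G_0y$ and $-\kappa(3-2\epsilon)G_0y$. Multiplying by $Z_H=1+(3\kappa-\eta)/\epsilon+\dots$ and including $-B_a/2$, we get

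$$\Big(-\frac3{\epsilon^2}-\frac{10}\epsilon-30+6\zeta_3\Big)y^2+\frac{6-2\epsilon}\epsilon\,G_0y=f_\kappa+\frac3{\epsilon^2}.$$

The absence of a simple pole agrees with the absence of a two-loop $\kappa$ term in $\hat\gamma$.

For $\Phi$ exchange, a quark line of unit weight is multiplied by $-\frac12a_tG_0(l^2)^{-\epsilon}$. Adding the coupling counterterm gives

$$-\tfrac12G_0[G_1-G(1,\epsilon)]\,y^2+\frac{G_0y}{2\epsilon}=f_t+{\rm poles}.$$

**The sum (21).** Let $E(x)=\frac12[h(x)^2+\zeta_2-\psi'(1+x)]$. We use the standard Euler sums

$$\sum_{n\ge1}h(n-1)\Big[\frac1n-\frac1{n+x}\Big]=E(x),\qquad\sum_{n\ge1}\frac{h(n-1+x)-h(n-1)}n=\zeta_2+E(x-1).$$

Cut the following sums at $n=N\to\infty$ and drop the common term $h(N)^2$, which cancels in eq. (19). Then

$$\sum_n\frac{\chi(n)}{n+x}=-\zeta_2-E(x)-E(x-2)-\frac1x,\qquad\sum_n\frac{\chi(n+x)}n=\zeta_2+E(x-1)+E(x+1).$$

The two braces in eq. (19) sum, respectively, to

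$$-4\zeta_2+\psi'(1+\delta)+h(\delta)\Big[\frac1\delta+\frac1{1+\delta}\Big]+\frac1{2+\delta},$$

$$4\zeta_2-\psi'(1+\delta)-h(\delta)\Big[\frac1{1+\delta}+\frac1{2+\delta}\Big]+\frac1{2+\delta}.$$

It follows that

$$\sum_{n\ge1}r_n=-8\zeta_2+2\psi'(1+\delta)+2h(\delta)\Big[\frac1\delta+\frac1{1+\delta}+\frac1{2+\delta}\Big]+\frac{2(1+\delta)}{2+\delta},$$

whose expansion is eq. (21).
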